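\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\sh}{\mathsf h}
\newcommand{\sH}{\mathsf H}
\newcommand{\sX}{\mathsf X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\FT}{FT}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
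\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innerthm}{Theorem}
\newenvironment{introthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{The nonabelian Fourier transform for unipotent representations of $p$-adic $\Spin(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be the split group $\Spin(N)$ over a $p$-adic field, $p$ odd. A unipotent element $u$ of the dual group and two commuting compact elements $s,h$ of its reductive centraliser define a virtual tempered representation $\Pi(u,s,h)$ of $G$. We prove that on every maximal compact subgroup, Lusztig's nonabelian Fourier transform takes the restriction of $\Pi(u,s,h)$ to that of $\Pi(u,h^{-1},s)$. This proves the conjecture of Aubert, Ciubotaru and Romano for all split spin groups, without the assumption that $(s,h)$ is elliptic, and determines the roots of unity in it. The main case is that of pairs whose lifts to $\Sp(2n,\C)$ or $\SO(2n,\C)$ anticommute, which have no counterpart for $\SO(N)$. The proof rests on the raising operator formula for generalised Springer representations that underlies the maximality theorems of Waldspurger and La.
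\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $F$ be a $p$-adic field with residue field $\mathbb F_q$, and let $G$ be the group of $F$-points of a split, simple, simply connected group with dual group $G^\vee$. The irreducible tempered unipotent representations of $G$ are written $\pi(su,\phi)$, where $u\in G^\vee$ is unipotent, $s$ is a compact semisimple element of the reductive centraliser $\Gamma_u$ of $u$, and $\phi$ is an irreducible character of the component group $A(su)$ of the centraliser of $su$ \cite{Lus95,Ree,Sol23}. For commuting compact semisimple elements $s,h\in\Gamma_u$, put
\[
\Pi(u,s,h)=\sum_{\phi}\phi(h)\,\pi(su,\phi).
\]
The pair $(s,h)$ is called \emph{elliptic} if its centraliser in $\Gamma_u$ is finite.

Let $K$ be a maximal compact subgroup of $G$. Taking invariants under its pro-unipotent radical defines a map $\res_K$ to the space spanned by the unipotent representations of a finite connected reductive group. Lusztig's nonabelian Fourier transform $\FT$ acts on this space \cite{Lus84}. Aubert, Ciubotaru and Romano conjecture that $\FT$ lifts to the $p$-adic group as the exchange of $s$ and $h$ \cite[Conjecture 1.2]{ACR1}. For simply connected $G$, this means that for every elliptic pair and every $K$ there is a root of unity $\zeta$ with
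\[
\res_K\Pi(u,h,s)=\zeta\cdot\FT\res_K\Pi(u,s,h).
\]

The conjecture grew out of the work of M\oe glin and Waldspurger on the stability of $L$-packets for $\SO(2n+1)$ \cite{MW}, and Waldspurger proved it for that group when $p>6n+4$ \cite{Wal16}. Earlier versions, with results for exceptional groups, are in \cite{CO,Ciu}. It is proved in \cite{ACR1} for $\SL(n)$, $\PGL(n)$ and $\Sp(4)$. The sequel \cite{ACR2} extends the transform beyond the elliptic space and treats groups including $\SL(n)$, $\GL(n)$ and $G_2$. Among the groups $\Spin(N)$ with $N\geq5$, these cases account for $\Spin(5)=\Sp(4)$ and $\Spin(6)=\SL(4)$.

We prove the conjecture for $G=\Spin(N)$, for all $N\geq 5$ and all odd $p$. The labelling of the members of an $L$-packet by the characters $\phi$ involves choices (see the introduction of \cite{Sol23}). Both theorems refer to the labelling that is made explicit in \S\ref{sec:unip}.

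\begin{introthm}{\ref{thm:main}}
Let $G=\Spin(N)$. For every unipotent $u\in G^\vee$, all commuting compact semisimple $s,h\in\Gamma_u$ and every maximal compact subgroup $K$ of $G$, we have
\[
\FT\res_K\Pi(u,s,h)=\res_K\Pi(u,h^{-1},s).
\]
\end{introthm}

Every such $K$ is conjugate under the orthogonal group to one of the parahoric subgroups $K_b$ of \S\ref{subsec:orth}, whose reductive quotient is isogenous to $\SO(N-2b)\times\SO(2b)$.

\begin{introthm}{\ref{thm:acr}}
In the same situation, suppose that $K$ is conjugate to $K_b$. Then
\[
\res_K\Pi(u,h,s)=\zeta\cdot\FT\res_K\Pi(u,s,h),
\]
where $\zeta=(-1)^b$ if $N\equiv2\bmod4$ and the lifts of $s$ and $h$ to $\SO(N,\C)$ anticommute, and $\zeta=1$ otherwise. In particular, \cite[Conjecture 1.2]{ACR1} holds for $\Spin(N)$.
\end{introthm}

The dual group is $\Sp(2n,\C)/\{\pm1\}$ or $\SO(2n,\C)/\{\pm1\}$, so lifts of $s$ and $h$ either commute or anticommute. If they commute, $\Pi(u,s,h)$ is pulled back from $\SO(N)$. For $N$ odd, $p$ large and elliptic pairs, this case is contained in \cite{Wal16}. If they anticommute, $\Pi(u,s,h)$ is a combination of differences $\pi'-\pi''$, where $\pi'\oplus\pi''$ is the pullback of an irreducible representation of $\SO(N)$. Identities between representations of $\SO(N)$ or of the adjoint group say nothing about such differences. In this case the exchange of $s$ and $h$ relates Springer theories of different types: generalised Springer representations of type $C$ or $D$ on one side, and Green polynomials of type $A$ at $-1$ on the other.

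The idea of the proof is taken from the maximality theorems of Waldspurger \cite{Wal17} and La \cite{La}. Extending a result of Shoji \cite{Sho01}, they show that the total generalised Springer representation attached to a partition of good parity is given by a product of raising operators, and they find its maximal constituent from this product. We use the whole product, written as a generating series with one variable for each Jordan block in the manner of Jing \cite{Jin} and Garsia \cite{Gar}. Let $\Xi$ be the generating series of Lusztig's symbols and $\Delta$ the Vandermonde determinant. We show that the restrictions of $\Pi(u,s,h)$ are obtained from coefficients of
\[
\frac{\Xi(z_1,\dots,z_t)\otimes\Xi(z_1,\dots,z_t)}{\Delta(z_1,\dots,z_t)}
\qquad\text{or}\qquad
\frac{\Xi(z_1,-z_1,\dots,z_t,-z_t)}{\Delta(z_1^2,\dots,z_t^2)},
\]
according to whether the lifts commute or anticommute. The Fourier transform acts on $\Xi$ by one $2\times2$ matrix for each variable. Both cases then reduce to the same identity in $\C^2\otimes\C^2$.

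In \S\ref{sec:comb} we compute the action of $\FT$ on $\Xi$. In \S\ref{sec:springer} we recall the raising operator formulas. In \S\ref{sec:unip} we describe the tempered unipotent representations of $\Spin(N)$ and compute the hyperspecial restrictions of the differences $\pi'-\pi''$. The two theorems are proved in \S\ref{sec:main}, and \S\ref{sec:ex} contains examples.

\section{Symbol combinatorics and the Fourier transform}\label{sec:comb}

Throughout, $\delta\in\{0,1\}$.

\subsection{Symbols}
Let $R$ be the complex algebra of functions that are symmetric in each of two infinite alphabets $x$ and $y$. We write $\mathsf s_\alpha$, $\sh_\alpha$ and $\mathsf p_k$ for the Schur functions, complete symmetric functions and power sums. The union of two alphabets is written $x+y$, while $x^2$ and $\bar y$ are obtained by squaring and by negating all variables. Put
\[
\Omega^+(z)=\sum_{k\geq0}\sh_k(x)z^k,\qquad\Omega^-(z)=\sum_{k\geq0}\sh_k(y)z^k .
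\]

A \emph{symbol} is an ordered pair $(X,Y)$ of finite subsets of $\Z_{\geq0}$, taken up to the shift that adds $1$ to all entries and inserts $0$ in both rows. Its \emph{defect} is $d=|X|-|Y|$. Write $X=\{\alpha_i+|X|-i\}$ and $Y=\{\beta_i+|Y|-i\}$ with partitions $\alpha,\beta$. We identify the symbol with $\mathsf s_\alpha(x)\mathsf s_\beta(y)e^d$, so that the symbols form a basis of $\cS=R[e,e^{-1}]$.

Let $\cU_\delta$ be the vector space spanned by the irreducible unipotent representations of the split groups $\SO(2a+\delta,\mathbb F_q)$, $a\geq0$. Define a linear map $\Psi\colon\cS\to\cU_0\oplus\cU_1$ as follows. A symbol of defect $2$ modulo $4$ is sent to $0$. Any other symbol is sent to the representation that Lusztig attaches to the unordered pair $\{X,Y\}$. If $X=Y$ and $a>0$, there are two such representations, called \emph{degenerate}, and we take their sum. Note that $\Psi$ is invariant under exchange of the rows.

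\subsection{The Fourier transform}
Let $v_0,v_1$ be the standard basis of $\C^2$. For a word $m\in\{0,1\}^k$, put
\[
v_m=v_{m_1}\otimes\dots\otimes v_{m_k},\qquad a_i(m)=(-1)^{i-1+m_i}.
\]
We call $m$ \emph{even} or \emph{odd} according to the parity of $\sum m_i$, and we use the same terms for linear combinations of the corresponding $v_m$. Let
\[
\sH=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
\sX=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
On $(\C^2)^{\otimes k}$ we write $\sH$ and $\sX$ for $\sH^{\otimes k}$ and $\sX^{\otimes k}$. If $P$ is the projection onto the even part, then
\begin{equation}\label{eq:HP}
\sH P=\tfrac12(1+\sX)\sH .
\end{equation}

Fix $X\cup Y$ and $X\cap Y$, and let $c_1>\dots>c_k$ be the entries that lie in exactly one row. The symbols with these entries correspond to the words $m$, by the rule that $c_i\in X$ if and only if $a_i(m)=1$. Their span is thus identified with $(\C^2)^{\otimes k}$. Let $\cF$ be the operator on $\cS$ that acts by $\sH$ on each such span.

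Suppose that $k\equiv\delta\bmod 2$. Then $m$ is even if and only if the defect is $\delta$ modulo $4$. By \cite[4.5, 4.6]{Lus84}, $\FT$ fixes the degenerate representations, and for even $m$ we have
\[
\FT\Psi(v_m)=2^{-\lfloor k/2\rfloor}\sum_{m'\text{ even}}(-1)^{m\cdot m'}\Psi(v_{m'}).
\]
The corresponding sum over odd $m'$ vanishes if $k$ is even. If $k$ is odd, it equals the sum over even $m'$, as one sees by exchanging the rows. Hence
\begin{equation}\label{eq:FT}
\FT\Psi(\sigma)=2^{-\delta/2}\,\Psi\cF(\sigma)\qquad\text{if $\sigma$ has defect $\delta$ modulo $4$.}
\end{equation}

Let $D$ be Alvis--Curtis duality, normalised to preserve irreducible representations. It reverses the word $m$, up to an exchange of the rows, so it commutes with $\FT$.

We next allow the entries to come in any order. For $\mathbf n\in\Z_{\geq0}^k$, define $\Phi_{\mathbf n}\colon(\C^2)^{\otimes k}\to\cS$ as follows. Put $n_i$ in the first row if $a_i(m)=1$, and in the second row otherwise. If a row has a repeated entry, then $\Phi_{\mathbf n}(v_m)=0$. Otherwise $\Phi_{\mathbf n}(v_m)$ is the resulting symbol, multiplied by the signs of the two permutations that sort the rows into decreasing order.

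\begin{lemma}\label{lem:Phi}
For all $\mathbf n\in\Z_{\geq0}^k$, we have $\cF\Phi_{\mathbf n}=\Phi_{\mathbf n}\sH$.
\end{lemma}
\begin{proof}
Let $\mathbf n'$ be obtained by exchanging $n_i$ and $n_{i+1}$. These two entries go to the same row exactly when $m_i\neq m_{i+1}$. Hence $\Phi_{\mathbf n}=\Phi_{\mathbf n'}\tau$, where $\tau$ acts on the factors $i$ and $i+1$, exchanges $v_{00}$ and $v_{11}$, and negates $v_{01}$ and $v_{10}$. So $\tau$ is $1$ on $v_{00}+v_{11}$ and $-1$ on its orthogonal complement. Since $\sH$ is an orthogonal matrix, $\sH\otimes\sH$ commutes with $\tau$. We may therefore assume that $\mathbf n$ is weakly decreasing.

If some value occurs three times, then $\Phi_{\mathbf n}=0$. Otherwise $\Phi_{\mathbf n}$ applies the standard bilinear form of $\C^2$ to each pair of factors with equal entries. Such a pair occupies adjacent positions, so removing it does not change the parity of any other position. On the remaining factors, $\Phi_{\mathbf n}$ is therefore the identification used to define $\cF$. The lemma follows, because $\sH$ preserves the bilinear form.
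\end{proof}

\begin{corollary}\label{cor:HC}
For every symmetric function $f$, the operator $\cF$ commutes with multiplication by $f(x+y)$.
\end{corollary}
\begin{proof}
It suffices to take $f=\mathsf p_j$. Every symbol lies in the image of some $\Phi_{\mathbf n}$ with $\mathbf n$ ending in $j-1,j-1,\dots,0,0$. For such $\mathbf n$, the Murnaghan--Nakayama rule reads $\mathsf p_j(x+y)\Phi_{\mathbf n}=\sum_i\Phi_{\mathbf n+j\mathbf e_i}$, where the $\mathbf e_i$ are the unit vectors. Now apply Lemma \ref{lem:Phi}.
\end{proof}

This is a form of the well-known fact that $\FT$ commutes with Harish-Chandra induction and, by adjunction, with Harish-Chandra restriction.

\subsection{Generating series}
Let $t$ be even and $z=(z_1,\dots,z_t)$. For $v\in(\C^2)^{\otimes t}$, put
\[
\Xi_0(z;v)=\sum_{\mathbf n\in\Z_{\geq0}^t}\Phi_{\mathbf n}(v)z^{\mathbf n},\qquad
\Xi_1(z;v)=\sum_{\mathbf n\in\Z_{\geq0}^t}\Phi_{(\mathbf n,0)}(v\otimes v_0)z^{\mathbf n}.
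\]
Write $a_i=a_i(m)$. The Cauchy identity, applied to each row, gives
\begin{equation}\label{eq:Xi}
\Xi_\delta(z;v_m)=e^{\delta+\sum a_i}\prod_i z_i^{\delta(1+a_i)/2}\,\Omega^{a_i}(z_i)\prod_{i<j,\ a_i=a_j}(z_i-z_j).
\end{equation}
By the definition of $\Psi$, we have
\begin{equation}\label{eq:Xi0}
\Psi\Xi_0(z;v)=\Psi\Xi_0(z;Pv)=\Psi\Xi_0(z;\sX v).
\end{equation}

\begin{proposition}\label{prop:series}
If $v$ is even, then $\FT\Psi\Xi_\delta(z;v)=\Psi\Xi_\delta(z;\sH v)$. The same holds with $\Xi_\delta$ replaced by $f(x+y)\Xi_\delta$ for any symmetric function $f$.
\end{proposition}
\begin{proof}
All symbols in $\Xi_\delta(z;v)$ have defect $\delta$ modulo $4$. For $\delta=0$, the claim follows from \eqref{eq:FT} and Lemma \ref{lem:Phi}. For $\delta=1$, these give
\[
\FT\Psi\Phi_{(\mathbf n,0)}(v\otimes v_0)=\tfrac12\Psi\Phi_{(\mathbf n,0)}(\sH v\otimes v_0+\sH v\otimes v_1).
\]
We have $\sX\sH v=\sH v$ by \eqref{eq:HP}, so the two terms differ by an exchange of the rows and have the same image under $\Psi$. The same argument applies after multiplication by $f(x+y)$, by Corollary \ref{cor:HC}.
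\end{proof}

For $S,T\in\{0,1\}$, put $\mathbf b_{ST}=v_0\otimes v_S+(-1)^Tv_1\otimes v_{1-S}$. A direct calculation gives
\begin{equation}\label{eq:bell}
(\sH\otimes\sH)\,\mathbf b_{ST}=(-1)^{ST}\,\mathbf b_{TS}.
\end{equation}
This identity is the source of the exchange of $s$ and $h$.

\section{Generalised Springer representations and raising operators}\label{sec:springer}

Let $W_r$ be the group of signed permutations of $r$ letters. For $w\in W_r$, let $\mathsf p_w$ be the product, over the cycles of $w$, of $\mathsf p_k(x)\pm\mathsf p_k(y)$, where $k$ is the length and $\pm$ the sign of the cycle. The characteristic map $\ch$ sends the irreducible representation labelled $(\alpha,\beta)$ to $\mathsf s_\alpha(x)\mathsf s_\beta(y)$. For a class function $f$ on a subgroup $W'$, it satisfies
\begin{equation}\label{eq:ch}
\ch\ind_{W'}^{W_r}f=|W'|^{-1}\sum_{w\in W'}f(w)\,\mathsf p_w .
\end{equation}
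We write $[z^\gamma]$ for the coefficient of $\prod z_i^{\gamma_i}$, and $\Delta(z)=\prod_{i<j}(z_i-z_j)$. For $i<j$, the inverse of $z_i\pm z_j$ is always expanded in powers of $z_j/z_i$.

\subsection{Symplectic and orthogonal groups}
Call an integer \emph{good} if it is congruent to $\delta+1$ modulo $2$. Let $\lambda_1\geq\dots\geq\lambda_t\geq0$ be good integers, with $t$ even. They define a unipotent class of $\Sp(|\lambda|,\C)$ if $\delta=1$, and of $\Or(|\lambda|,\C)$ if $\delta=0$. For any $\eps\in\{\pm1\}^t$, put
\begin{gather}
\eta_i=(-1)^{i-1}\eps_i,\qquad M(\eps)=\frac\delta2+\sum_i\eta_i,\notag\\
\varrho(\lambda,\eps)=[z^{(\lambda-1)/2}]\ \prod_iz_i^{\delta\eta_i/2}\,\Omega^{\eta_i}(z_i)\prod_{i<j}(z_i-z_j)^{\eta_i\eta_j}\ \in R.\label{eq:rho}
\end{gather}
For $\delta=1$, neither $M$ nor $\varrho$ changes if we append two zeros with signs $+1$.

Call $\eps$ \emph{admissible} if $\eps_i=\eps_j$ whenever $\lambda_i=\lambda_j$, and $\eps_i=1$ whenever $\lambda_i=0$. The admissible $\eps$ are the characters of the component group, and $|M(\eps)|$ determines the cuspidal support. Let $\bar\rho(\lambda,\eps)$ be the total generalised Springer representation of the relative Weyl group $W_r$, as in \cite[Introduction]{La}. We make two conventions. If $M(\eps)<0$, we twist it by the character of $W_r$ that exchanges $x$ and $y$. If $M(\eps)=0$, we use the Springer theory of the disconnected group $\Or(2r,\C)$, whose Weyl group is $W_r$.

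\begin{theorem}[{\cite[Proposition 4.2]{Wal17}, \cite[Proposition 3.10, Lemmas 3.12, 3.13]{La}}]\label{thm:raising}
If $\eps$ is admissible, then $\ch\bar\rho(\lambda,\eps)=\varrho(\lambda,\eps)$.
\end{theorem}

Let us explain how this corresponds to the cited statements. The part $\lambda_i$ contributes one entry to the Springer symbol, in the row prescribed by $\eta_i$, and these entries decrease with $i$. The corresponding part of the bipartition is
\[
\gamma_i=\frac{\lambda_i-1}2-\eta_i\Big(\frac\delta2+\sum_{j>i}\eta_j\Big).
\]
The cited results say that $\ch\bar\rho$ is obtained by applying the raising operator $\prod_{i<j}(1-R_{ij})^{\eta_i\eta_j}$ to $\prod_{\eta_i=1}\sh_{\gamma_i}(x)\prod_{\eta_i=-1}\sh_{\gamma_i}(y)$. This is \eqref{eq:rho}. For $M=0$, the two lemmas in \cite{La} compute the unique solution of the Lusztig--Shoji equation for $W_r$. The Springer representations of $\Or(2r,\C)$ satisfy that equation, since it is the sum of the orthogonality relations for the Green functions of the split and the non-split form of $\SO(2r)$ \cite{Sho83}.

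\begin{lemma}\label{lem:vanish}
If $\eps$ is not admissible, then $\varrho(\lambda,\eps)=0$.
\end{lemma}
\begin{proof}
If $\lambda_i=\lambda_{i+1}$ and $\eps_i\neq\eps_{i+1}$, then $\eta_i=\eta_{i+1}$. The series in \eqref{eq:rho} is then antisymmetric in $z_i$ and $z_{i+1}$, so the coefficient vanishes. In the remaining case, $\delta=1$, $\lambda_t=0$ and $\eps_t=-1$. Then $\eta_t=1$, and the series contains only positive powers of $z_t$.
\end{proof}

We shall use two standard facts. First, the induction theorem (\cite[1.18]{Lus02}, and \cite[\S3]{AMS1} for disconnected groups) gives, for good $j>0$ and admissible $\eps$,
\begin{equation}\label{eq:ind}
\sum_{\eps'}\varrho(\lambda\sqcup(j,j),\eps')=\sh_j(x+y)\,\varrho(\lambda,\eps).
\end{equation}
Here $\eps'$ runs over the admissible extensions of $\eps$, all of which have $M(\eps')=M(\eps)$. Second, suppose that $M(\eps)=\delta/2$, so that we are in the ordinary Springer correspondence. Then
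\begin{equation}\label{eq:triv}
\text{$\bar\rho(\lambda,\eps)$ contains the trivial representation once if $\eps=1$, and not at all otherwise.}
\end{equation}

\subsection{General linear groups}
Let $\cB_\mu$ be the Springer fibre of type $A$ attached to a partition $\mu$. Let $Y_\mu$ be the Frobenius characteristic of $\sum_i(-1)^iH^{2i}(\cB_\mu)$. Up to sign, this is the modified Hall--Littlewood function $Q'_\mu$ with parameter $-1$. Its raising operator formula \cite{Gar} gives
\begin{equation}\label{eq:Y}
Y_\mu(x+\bar y)=\pm[z^\mu]\ \prod_i\Omega^+(z_i)\Omega^-(-z_i)\prod_{i<j}\frac{z_i-z_j}{z_i+z_j},
\end{equation}
where $\mu$ may be padded with zeros. The factorisation theorem of Lascoux, Leclerc and Thibon \cite{LLT} gives
\begin{equation}\label{eq:LLT}
Y_{\mu\sqcup(j,j)}(x+\bar y)=\sh_j(x^2+y^2)\,Y_\mu(x+\bar y).
\end{equation}

\section{The unipotent representations of $\Spin(N)$}\label{sec:unip}

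\subsection{The orthogonal group}\label{subsec:orth}
Let $p$ be odd. Let $V$ be a split quadratic space over $F$ of dimension $N=2n+\delta\geq5$ with a self-dual lattice $L_0$. Let $G=\Spin(V)$, and put $\tilde G=\SO(V)$ if $\delta=1$ and $\tilde G=\Or(V)$ if $\delta=0$. Let $\chi$ be the quadratic character of $\tilde G$ given by the parity of the valuation of the spinor norm.

Choose lattices $L_0\supset L_1\supset\dots\supset L_n$ such that $L_b^*/L_b$ is an $\mathbb F_q$-vector space of dimension $2b$. The stabiliser $K_b$ of $L_b$ in $G$ is a parahoric subgroup whose reductive quotient is isogenous to the split group $\SO(N-2b)\times\SO(2b)$. Every maximal compact subgroup of $G$ is $\tilde G$-conjugate to some $K_b$. For a virtual unipotent representation $\pi$ of $G$, put
\[
\Res\pi=\sum_{b=0}^nD\res_{K_b}\pi\ \in\cU_\delta\otimes\cU_0 .
\]
Representations of $\tilde G$ and $\SO(V)$ are viewed as representations of $G$ by pullback.

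Let $\hat G=\Sp(2n,\C)$ if $\delta=1$ and $\hat G=\Or(2n,\C)$ if $\delta=0$, acting on $\hat V=\C^{2n}$. Then $G^\vee=\hat G^\circ/\{\pm1\}$. From now on, $s$ and $h$ denote lifts to $\hat G^\circ$, and $\hat V_c$ is the $c$-eigenspace of $s$. Let $\lambda^\pm$ consist of the good parts of the Jordan type of $u$ on $\hat V_{\pm1}$. The Jordan type of $u$ on $\hat V$ is then $\lambda^+\sqcup\lambda^-\sqcup\nu\sqcup\nu$ for some partition $\nu$. If $\delta=0$, both $\lambda^\pm$ have even length. If $\delta=1$, we achieve this by appending zeros. A character of the component group of $Z_{\hat G}(su)$ is a pair $\eps=(\eps^+,\eps^-)$ of admissible sign vectors. Write $M^\pm=M(\eps^\pm)$.

Let $\tilde W_r=\Z^r\rtimes W_r$ be the affine Weyl group generated by the reflection $\xi_1\mapsto-\xi_1$ of $\mathbb R^r$, the adjacent transpositions, and the reflection $\xi_r\mapsto1-\xi_r$. Its maximal finite standard parabolic subgroups are the $W_{r-j}\times W_j$. We use Lusztig's classification in the following form.

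\begin{theorem}\label{thm:llc}
\begin{enumerate}[(1)]
\item The unipotent Bernstein blocks of $\tilde G$ are indexed by the pairs of integers $(d,d')$ with $d\equiv\delta$ and $d'\equiv0$ modulo $4$ and $r=n-(d^2+d'^2-\delta)/4\geq0$. The Hecke algebra of the block is the Hecke algebra of $\tilde W_r$, with generators $T_0,\dots,T_r$ and parameters $q^d,q,\dots,q,q^{d'}$.
\item For $b=j+d'^2/4$, the map $\res_{K_b}$ is given by restriction to the subalgebra attached to $W_{r-j}\times W_j$. Here a pair of bipartitions is read, through $\Psi\otimes\Psi$, as a pair of symbols of defects $d$ and $d'$. For other $b$, it is zero on the block.
\item The irreducible tempered unipotent representations $\tilde\pi(su,\eps)$ of $\tilde G$ are indexed by the $\hat G$-classes of triples $(u,s,\eps)$ with $s$ compact and $\eps(-1)=1$. The block of $\tilde\pi(su,\eps)$ is $(M^++M^-,M^+-M^-)$. Under Tits deformation, its restrictions in (2) are those of
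\[
\sgn\otimes\ind_{\Z^r\rtimes(S_\nu\times W_{r^+}\times W_{r^-})}^{\tilde W_r}\Big(\xi\otimes\big(1\boxtimes\bar\rho(\lambda^+,\eps^+)\boxtimes\bar\rho(\lambda^-,\eps^-)\big)\Big),
\]
where $\xi\in(\C^\times)^r$ is given on each block of coordinates by the corresponding eigenvalue of $s$.
\end{enumerate}
\end{theorem}

For $\delta=1$, this is \cite{Lus95}, made explicit in \cite{Wal04}. For the Hecke algebras and the classification when $\delta=0$, see \cite{Sol23,AMS2}. The formula in (3) comes from the reduction to graded Hecke algebras \cite{Lus89} and its compatibility with deformation to $q=1$ (\cite{BM,Sol12}, \cite[\S\S3--4]{CMO}). The graded algebra at the eigenvalue $\pm1$ has parameter $(d\pm d')/2=M^\pm$, and its tempered modules with real central character restrict to the representations $\sgn\otimes\bar\rho$ \cite{Lus95b,Lus02,AMS1}.

The sign of $d'$, and of $d$ when $\delta=0$, distinguishes the two extensions of a cuspidal representation to a finite orthogonal group. Replacing a parameter by its inverse amounts to rescaling the generator, and exchanges the two partitions of a bipartition. This accounts for our convention when $M<0$.

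Twisting by $\chi$ replaces $s$ by $-s$. If $\delta=0$, twisting by $\det$ replaces $\eps$ by $-\eps$. Let $\pi^\flat(su,\eps)$ be the irreducible representation of $\SO(V)$ with parameter $(su,\eps)$. It is the restriction of $\tilde\pi(su,\eps)$, unless $\delta=0$ and $\lambda^+=\lambda^-=\varnothing$. In that case the restriction is the sum of $\pi^\flat$ and an inequivalent conjugate, and $\pi^\flat$ is induced from an unramified twist of the Steinberg representation of a Levi subgroup $\prod\GL(\nu_i)$, in whose dual $u$ is regular.

We write $x',y'$ for the alphabets in the second factor of $\cS\otimes\cS$.

\begin{corollary}\label{cor:res}
The element $\Res\tilde\pi(su,\eps)$ is the image under $\Psi\otimes\Psi$ of
\[
\sh_\nu(x+y+x'+y')\cdot\varrho(\lambda^+,\eps^+)(x+x',y+y')\cdot\varrho(\lambda^-,\eps^-)(x+y',y+x')\cdot e^{M^++M^-}\otimes e^{M^+-M^-}.
\]
\end{corollary}
\begin{proof}
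The duality $D$ removes the factor $\sgn$ in Theorem \ref{thm:llc}(3). By Mackey's formula, the restrictions of the induced representation are given by the product of the restrictions of its factors. A sign change in the second factor of $W_{r-j}\times W_j$ is an ordinary sign change followed by a unit translation. On the coordinates where $\xi=-1$, it therefore acts with an extra sign, which exchanges $x'$ and $y'$. On the elements of finite order of $\Z^{\nu_i}\rtimes S_{\nu_i}$, the character $\xi$ is trivial. Now apply Theorem \ref{thm:raising}.
\end{proof}

\subsection{Twisted traces}
Suppose that $s$ and $-s$ are conjugate in the centraliser of $u$. Then $\lambda^+=\lambda^-$. Let $\mu$ be the Jordan type of $u$ on $\hat V_{\sqrt{-1}}$, so that $\nu=\mu\sqcup\kappa\sqcup\kappa$ for some partition $\kappa$. Suppose also that $\eps^-=\eps^+$, and put $\tilde\pi=\tilde\pi(su,\eps)$.

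Then $\tilde\pi\cong\tilde\pi\otimes\chi$. So there is an involution $J$ of the space of $\tilde\pi$, unique up to sign, with $J\tilde\pi(k)=\chi(k)\tilde\pi(k)J$ for $k\in\tilde G$. Let $\Theta(su,\eps^+)$ be its $(+1)$-eigenspace minus its $(-1)$-eigenspace. This is a virtual representation of $\ker\chi$, and hence of $G$. Conjugation by $k\in\tilde G$ multiplies it by $\chi(k)$.

\begin{proposition}\label{prop:twisted}
For exactly one choice of $J$, the restriction of $\Theta(su,\eps^+)$ to the stabiliser of $L_0$ in $\tilde G$ is given, after tensoring with $\sgn$, by
\begin{equation}\label{eq:twisted}
\sh_\kappa(x^2+y^2)\cdot\varrho(\lambda^+,\eps^+)(x^2,y^2)\cdot Y_\mu(x+\bar y)\cdot e^{2M^+}.
\end{equation}
In particular, $D\res_{K_0}\Theta(su,\eps^+)$ is then the image of \eqref{eq:twisted} under $\Psi$.
\end{proposition}
\begin{proof}
Uniqueness holds because \eqref{eq:twisted} is non-zero. The block of $\tilde\pi$ is $(2M^+,0)$. If $r=0$, the restriction of $\tilde\pi$ is a single cuspidal representation, and we let $J$ act on it by $1$.

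Suppose that $r>0$. Twisting by $\chi$ is the automorphism $T_r\mapsto-T_r$. Its fixed algebra is the affine Hecke algebra with Weyl group $W_r$ whose lattice consists of the vectors in $\Z^r$ with even sum. The torus of this algebra is $(\C^\times)^r/\{\pm1\}$. We may arrange that the stabiliser of $\xi$ in $W_r$ is
\[
W_\xi=(W_l\times W_l)\times\prod_i(S_{k_i}\times S_{k_i})\times S_{|\mu|},
\]
where the factors belong to the eigenvalues $\pm1$, to pairs of eigenvalues $\pm c$, and to $\sqrt{-1}$. The stabiliser of $\pm\xi$ is $W'_\xi=W_\xi\rtimes\langle\gamma\rangle$, where $\gamma$ exchanges the paired blocks of coordinates and is $-1$ on the last block.

We apply the reduction theorems quoted above to the fixed algebra. The eigenspaces of $J$ correspond to the two extensions of the graded module of $\tilde\pi$ to the crossed product by $W'_\xi/W_\xi$, and their restrictions to $W_r$ are induced from $W'_\xi$. By \eqref{eq:ch}, we must compute
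\begin{equation}\label{eq:coset}
|W_\xi|^{-1}\sum_{w\in W_\xi}\operatorname{tr}(\gamma w)\,\mathsf p_{\gamma w},
\end{equation}
where the trace is taken on one of the extensions, tensored with $\sgn$.

The graded module is a tensor product over the blocks, with equal factors on paired blocks. We let $\gamma$ exchange these factors. On the last factor, which is $H^*(\cB_\mu)$, the outer automorphism of $\GL(|\mu|)$ gives an extension in which $\gamma$ acts on $H^{2i}$ by $(-1)^i$ (see \cite{CH}). Indeed, it acts in this way on the cohomology of the flag variety, which surjects onto $H^*(\cB_\mu)$. With this choice, \eqref{eq:coset} is a product over the pairs of blocks and the last block.

For a pair of blocks with module $E\otimes E$, the trace of $\gamma(w_1,w_2)$ is the trace of $w_1w_2$ on $E$. Each cycle of $w_1w_2$ gives a cycle of $\gamma(w_1,w_2)$ of twice the length and the same sign. The contribution of the pair is therefore obtained from the characteristic of $E$, induced to the full group of signed permutations, by squaring all variables. Together, the pairs give the first two factors of \eqref{eq:twisted}. On the last block, a $k$-cycle of $w$ gives a cycle of $-w$ of sign $(-1)^k$, which contributes $\mathsf p_k(x)+(-1)^k\mathsf p_k(y)=\mathsf p_k(x+\bar y)$. This gives $Y_\mu(x+\bar y)$.
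\end{proof}

From now on, $J$ is normalised by Proposition \ref{prop:twisted}.

\subsection{The spin group}\label{subsec:spin}
Let $A=A(su)$, and let $A^\flat$ be the image of $Z_{\hat G^\circ}(su)$ in $A$. Its index is at most $2$, and the other coset consists of the classes of the elements that anticommute with $s$. The characters of $A^\flat$ are the $\eps$ with $\eps(-1)=1$, where $\eps$ and $-\eps$ are identified if $\delta=0$. The pullback of $\pi^\flat(su,\eps)$ to $G$ is the sum of the $\pi(su,\phi)$ for which $\phi|_{A^\flat}$ contains $\eps$ \cite{Ree,Sol20}.

This determines $\pi(su,\phi)$ unless $A\neq A^\flat$ and $A$ fixes $\eps$. In that case $\eps$ has two extensions, and the pullback has two constituents. Moreover $\eps^-=\eps^+$, or else $\delta=0$ and $\eps^-=-\eps^+$. We match the extensions with the constituents as follows.

\emph{The case $\eps^-=\eps^+$.} For $h\in Z_{\hat G^\circ}(u)$ anticommuting with $s$, put
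\[
w(\eps^+,h)=\eps^+\big((-1)^{\delta+1}h^2|_{\hat V_1}\big).
\]
Replacing $h$ by $hk$ with $k\in Z_{\hat G^\circ}(su)$ multiplies this sign by $\eps(k)$. So for an extension $\phi$ of $\eps$, the sign $\phi(h)w(\eps^+,h)$ does not depend on $h$. The involution $J$ preserves $\pi^\flat$, because $\pi^\flat\cong\pi^\flat\otimes\chi$. We let $\pi(su,\phi)$ be the eigenspace of $J$ in $\pi^\flat$ with eigenvalue $\phi(h)w(\eps^+,h)$.

For $\delta=0$, this is compatible with the identification of $\eps$ and $-\eps$. Indeed, exchanging the rows in \eqref{eq:twisted} shows that $J$ changes by $(-1)^{|\mu|}$. The sign $w(\eps^+,h)$ changes by $\det(h^2|_{\hat V_1})$. This is also $(-1)^{|\mu|}$, since $1=\det h=(-1)^{|\mu|}\det(h^2|_{\hat V_1})$.

\emph{The case $\delta=0$ and $\eps^-=-\eps^+\neq\eps^+$.} Let $g$ be a proper similitude of $V$ whose multiplier is a uniformiser. It exchanges the $\tilde G$-classes of $K_b$ and $K_{n-b}$, reverses the generators of the Hecke algebras, and so replaces $\eps^-$ by $-\eps^-$. Its class in the adjoint group defines a character $\omega$ of the centre of $\Spin(2n,\C)$, which is non-trivial on the kernel of the map to $\SO(2n,\C)$. Let $[s,h]$ be the commutator of lifts to $\Spin(2n,\C)$. Then $\omega_s(h)=\omega([s,h])$ is a character of $A$, and on $A^\flat$ it is the determinant on $\hat V_{-1}$. We use the usual rule for the action of the adjoint group on a packet:
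\begin{equation}\label{eq:adjoint}
\pi(su,\phi\otimes\omega_s)=\pi(su,\phi)^g,
\end{equation}
where $\phi$ extends $(\eps^+,\eps^+)$.

If $s$ and $h$ anticommute, put
\begin{equation}\label{eq:Pi0}
\Pi_0(u,s,h)=2^{\delta-1}\sum_{\eps^+\text{ admissible}}w(\eps^+,h)\,\Theta(su,\eps^+).
\end{equation}

\begin{lemma}\label{lem:Pi}
\begin{enumerate}[(1)]
\item If $sh=hs$, then $\Pi(u,s,h)=\sum_\eps\eps(h)\pi^\flat(su,\eps)$, where $\eps$ runs over the characters of $A^\flat$.
\item If $sh=-hs$, then $\Pi=\Pi_0$ for $\delta=1$, and $\Pi=\Pi_0+\omega([s,h])\,\Pi_0^g$ for $\delta=0$.
\item The trivial representation has multiplicity $1$ in $D\res_{K_0}\Pi$ in case (1), and in $D\res_{K_0}\Pi_0$ in case (2).
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from the description of the pullbacks.

For (3), the trivial representation of $K_0$ can only occur when $M^+=M^-=\delta/2$. By \eqref{eq:triv} and Corollary \ref{cor:res}, it occurs once in $D\res_{K_0}\pi^\flat(su,1)$, and it does not occur for the other characters of $A^\flat$. For $\eps^+=1$, the coefficient of $\sh_n(x)$ in \eqref{eq:twisted} is $1$, so $J$ acts on this copy by $1$. When $\delta=0$, the sum in \eqref{eq:Pi0} counts it twice: through $\eps^+=\pm1$ if $\lambda^+\neq\varnothing$, and through the two constituents of $\tilde\pi$ otherwise. This proves (3).

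In (2), the two-dimensional $\phi$ vanish at $h$. The two extensions of $(\eps^+,\eps^+)$ contribute $w(\eps^+,h)$ times the difference of the eigenspaces of $J$ in $\pi^\flat$. Together with \eqref{eq:adjoint}, this proves (2) unless $\delta=0$ and $\lambda^+=\varnothing$.

In that case $A$ has order $2$, and $\Pi$ is the difference of the two constituents of $\pi^\flat$. Let $c$ be a reflection that stabilises $L_0$. It commutes with $J$, so $\Pi_0=\frac12(\Pi+\Pi^c)$. The representation $\pi^\flat$ is the pullback of an Iwahori-spherical representation of the adjoint group, and the only non-trivial weakly unramified character that fixes the latter is $[s,h]$ \cite{Ree}. Hence $\Pi^g=\omega([s,h])\Pi$, where $\omega([s,h])=\pm1$. The conjugate of $c$ by $g$ is the product of $c$ and an element of $\SO(V)$ on which $\chi=-1$, and such an element negates $\Pi$. Thus $\omega([s,h])\Pi_0^g=\frac12(\Pi-\Pi^c)$, as required.
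\end{proof}

\section{Fourier transform theorems}\label{sec:main}

We view $\hat V$ as a representation of $\SL(2,\C)\times\langle s,h\rangle$, where $\SL(2,\C)$ is attached to $u$. Decompose it into irreducible summands $E_j\otimes U$, where $E_j$ is the $j$-dimensional representation of $\SL(2,\C)$. Call a summand \emph{essential} if it carries an invariant form of the same type as $\hat V$. The other summands can be grouped into dual pairs. Let $\nu^0$ be the partition with one part $j$ for each such pair, and let $\lambda_1\geq\dots\geq\lambda_t$ be the values of $j$ for the essential summands. The pairs $(s,h)$, $(h,s)$ and $(h^{-1},s)$ have the same $\lambda$ and $\nu^0$.

\subsection{Commuting lifts}
Suppose that $sh=hs$. Then $\lambda_i$ is good, and on the $i$-th essential summand we have $s=(-1)^{S_i}$ and $h=(-1)^{T_i}$ with $S_i,T_i\in\{0,1\}$. If $\delta=0$, the numbers $t$, $\sum S_i$ and $\sum T_i$ are even. If $\delta=1$, we make them even by appending zeros to $\lambda$, with suitable labels $(S_i,T_i)$.

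Put $\mathbf b_{S,T}=\bigotimes_i\mathbf b_{S_iT_i}$. We regard it as an element of $(\C^2)^{\otimes t}\otimes(\C^2)^{\otimes t}$ by collecting the first factors and the second factors. Put
\[
\tilde\Pi(u,s,h)=2^{\delta-1}\sum_{\eps}\eps(h)\,\tilde\pi(su,\eps),
\]
where $\eps$ runs over the characters in Theorem \ref{thm:llc}(3).

\begin{proposition}\label{prop:commuting}
We have
\[
\Res\tilde\Pi(u,s,h)=\pm2^{\delta-1}(\Psi\otimes\Psi)\left(\sh_{\nu^0}(x+y+x'+y')\,[z^{(\lambda+\delta-1)/2}]\,\frac{(\Xi_\delta\otimes\Xi_0)(z;\mathbf b_{S,T})}{\Delta(z)}\right).
\]
\end{proposition}
\begin{proof}
We start from Corollary \ref{cor:res}. A dual pair of inessential summands contributes either a part $j$ to $\nu$, or two parts $(j,j)$ to one of the $\lambda^\pm$. In the second case, $h$ acts on the multiplicity plane with determinant $1$, and we can sum over the extensions of $\eps$ by \eqref{eq:ind}. In both cases the pair contributes a factor $\sh_j(x+y+x'+y')$. So we may assume that all summands are essential.

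By Lemma \ref{lem:vanish}, we may include the inadmissible $\eps$ in the sum. We may also include those with $\eps(-1)=-1$: they have $M^+-M^-\equiv2\bmod4$, so they are killed by $\Psi\otimes\Psi$. Thus $\eps$ runs over all of $\{\pm1\}^t$.

Let $\eta_i$ be the sign attached to $\lambda_i$ in \eqref{eq:rho}, computed within $\lambda^+$ or $\lambda^-$. Put $a_i=\eta_i$ and $a_i'=(-1)^{S_i}\eta_i$. The substitutions in Corollary \ref{cor:res} turn $\Omega^{\eta_i}(z_i)$ into $\Omega^{a_i}(z_i)\otimes\Omega^{a'_i}(z_i)$. The two defects are $\delta+\sum a_i$ and $\sum a_i'$. The exponent of $z_i-z_j$ is $\eta_i\eta_j$ if $S_i=S_j$, and $0$ otherwise. In both cases it equals
\[
\frac{1+a_ia_j}2+\frac{1+a_i'a_j'}2-1 .
\]
Let $m$ be the word with $a_i(m)=a_i$. By \eqref{eq:Xi}, the term indexed by $\eps$ is
\[
[z^{(\lambda+\delta-1)/2}]\ \Delta(z)^{-1}\,\Xi_\delta(z;v_m)\otimes\Xi_0(z;v_{m+S}),
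\]
where $m+S$ is taken modulo $2$. Finally, $\eps(h)=\prod\eps_i^{T_i}$ equals $(-1)^{m\cdot T}$ up to a sign that does not depend on $\eps$, and $\sum_m(-1)^{m\cdot T}v_m\otimes v_{m+S}=\mathbf b_{S,T}$.
\end{proof}

\begin{corollary}\label{cor:commuting}
If $sh=hs$, then $\FT\res_K\Pi(u,s,h)=\res_K\Pi(u,h^{\pm1},s)$ for all $K$.
\end{corollary}
\begin{proof}
Write $\mathbf b=\mathbf b_{S,T}$ and $\Lambda(v)=(\Psi\Xi_\delta\otimes\Psi\Xi_0)(z;v)$. By \eqref{eq:Xi0}, we have $\Lambda(\mathbf b)=\Lambda((1\otimes P)\mathbf b)$. The vector $(1\otimes P)\mathbf b$ is even in both factors, because $\sum S_i$ is even. Proposition \ref{prop:series}, \eqref{eq:HP}, \eqref{eq:Xi0} and \eqref{eq:bell} now give
\[
(\FT\otimes\FT)\Lambda(\mathbf b)=\Lambda\Big(\big(1\otimes\tfrac12(1+\sX)\big)(\sH\otimes\sH)\mathbf b\Big)=\Lambda\big((\sH\otimes\sH)\mathbf b\big)=\pm\Lambda(\mathbf b_{T,S}).
\]
The factor $\sh_{\nu^0}(x+y+x'+y')$ is a sum of products $f(x+y)f'(x'+y')$, so the same calculation applies when it is included. Hence $\FT\Res\tilde\Pi(u,s,h)=\pm\Res\tilde\Pi(u,h^{\pm1},s)$ by Proposition \ref{prop:commuting}.

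By Lemma \ref{lem:Pi}(1), $\tilde\Pi$ is the average of the $\tilde G$-conjugates of $\Pi$. The trivial representation forms a family by itself, so the sign is $+$ by Lemma \ref{lem:Pi}(3). Since $\tilde\Pi$ is invariant under $\tilde G$, the claim follows for $\tilde\Pi$ and all $K$.

We have $\Pi=\tilde\Pi$ unless $\delta=0$ and $\lambda^+=\lambda^-=\varnothing$. In that case $\Pi$ is induced from a twisted Steinberg representation of $\prod\GL(\nu_i)$, and its restrictions to compact subgroups depend only on the $\SO(V)$-class of this Levi subgroup. If $u$ has an odd Jordan block, that class is stable under $\Or(V)$, so $\res_K\Pi=\res_K\tilde\Pi$.

It remains to treat $\delta=0$ and $u$ with only even blocks. Then the Levi subgroup is determined by $u$, so $\res_K\Pi(u,s,h)$ is the same for all commuting $s,h$. By Mackey's formula, it is a sum of representations Harish-Chandra induced from groups of type $A$. It is therefore fixed by $\FT$.
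\end{proof}

\subsection{Anticommuting lifts}
Suppose that $sh=-hs$. Every $U$ is now two-dimensional and is determined by the scalars by which $s^2$ and $h^2$ act. It is self-dual exactly when both scalars are $\pm1$. It is then symplectic if both are $-1$, and orthogonal otherwise. On the $i$-th essential summand, write
\[
s^2=-(-1)^{S_i},\qquad h^2=-(-1)^{T_i}.
\]
Then $\lambda_i$ is good if and only if $(S_i,T_i)\neq(0,0)$. In particular,
\begin{equation}\label{eq:parity}
T_i\equiv\lambda_i+\delta\pmod2\qquad\text{if }S_i=0.
\end{equation}
If $\delta=0$, the numbers $\sum S_i$ and $\sum T_i$ are even, since $\det s=\det h=1$. If $\delta=1$, we make them even by appending zeros with labels $(1,0)$ or $(0,1)$, which preserves \eqref{eq:parity}. This time we regard $\mathbf b_{S,T}=\bigotimes_i\mathbf b_{S_iT_i}$ as an element of $(\C^2)^{\otimes2t}$, with the factors in their given order. It is even.

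\begin{proposition}\label{prop:anti}
We have
\[
D\res_{K_0}\Pi_0(u,s,h)=\pm2^{\delta-1-t}\,\Psi\left(\sh_{\nu^0}(x^2+y^2)\,[z^{\lambda+\delta}]\,\frac{\Xi_\delta(z_1,-z_1,\dots,z_t,-z_t;\mathbf b_{S,T})}{\Delta(z_1^2,\dots,z_t^2)}\right).
\]
\end{proposition}
\begin{proof}
The left-hand side is given by \eqref{eq:Pi0} and \eqref{eq:twisted}. A dual pair of inessential summands contributes $j$ to $\kappa$, or $(j,j)$ to $\mu$, or $(j,j)$ to $\lambda^+$. In the last case it does not affect $w(\eps^+,h)$. By \eqref{eq:LLT} and \eqref{eq:ind}, the pair contributes a factor $\sh_j(x^2+y^2)$ in each case. So we may assume that all summands are essential. Then $\lambda^+$ consists of the $\lambda_i$ with $S_i=1$, the partition $\mu$ consists of those with $S_i=0$, and
\begin{equation}\label{eq:w}
w(\eps^+,h)=\prod_{S_i=1}(\eps^+_i)^{T_i+\delta}.
\end{equation}

We expand the right-hand side by \eqref{eq:Xi}. If $S_i=1$, the two terms of $\mathbf b_{S_iT_i}$ give the variables $(z_i,-z_i)$ the signs $(\eta_i,\eta_i)$, where $\eta_i=\pm1$, with coefficient $\eta_i^{T_i}$. If $S_i=0$, they give the signs $(+,-)$ and $(-,+)$, with coefficients $1$ and $(-1)^{T_i}$. In the latter case the two series differ by the substitution $z_i\mapsto-z_i$, so by \eqref{eq:parity} they contribute equally. We keep $(+,-)$ and multiply by $2$.

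The factors involving only $z_i$ are then
\[
\begin{cases}
2\,\eta_i^{T_i}(-\eta_i)^\delta\,z_i^{1+\delta+\delta\eta_i}\,\Omega^{\eta_i}(z_i)\Omega^{\eta_i}(-z_i)&\text{if }S_i=1,\\[2pt]
2\,z_i^\delta\,\Omega^+(z_i)\Omega^-(-z_i)&\text{if }S_i=0.
\end{cases}
\]
For $i<j$, the factors involving both $z_i$ and $z_j$, including the denominator $z_i^2-z_j^2$, multiply to
\[
\begin{cases}
(z_i^2-z_j^2)^{\eta_i\eta_j}&\text{if }(S_i,S_j)=(1,1),\\
-1&\text{if }(S_i,S_j)=(1,0),\\
1&\text{if }(S_i,S_j)=(0,1),\\
-(z_i-z_j)/(z_i+z_j)&\text{if }(S_i,S_j)=(0,0).
\end{cases}
\]
So the series is a product of one series in the variables with $S_i=0$ and one in the variables with $S_i=1$. Apart from the factors $2$, the first gives $\pm Y_\mu(x+\bar y)$, by \eqref{eq:Y}.

For the second, note that $\Omega^+(z)\Omega^+(-z)=\sum_k\sh_k(x^2)z^{2k}$, and similarly for $\Omega^-$. By \eqref{eq:rho} in the variables $z_i^2$, it therefore gives
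\[
\pm\prod_{S_i=1}\eta_i^{T_i+\delta}\cdot\varrho(\lambda^+,\eps^+)(x^2,y^2),
\]
where $\eps^+$ corresponds to $(\eta_i)$ and the sign does not depend on $\eps^+$. The product equals \eqref{eq:w} up to another such sign, and the defect is $\delta+2\sum\eta_i=2M^+$. Summing over $(\eta_i)$ and using Lemma \ref{lem:vanish}, we obtain the result.
\end{proof}

\begin{corollary}\label{cor:anti}
If $sh=-hs$, then $\FT\res_K\Pi_0(u,s,h)=\res_K\Pi_0(u,h^{\pm1},s)$ for all $K$. Both sides vanish if $K$ is $\tilde G$-conjugate to $K_b$ with $b$ odd.
\end{corollary}
\begin{proof}
The function $\sh_{\nu^0}(x^2+y^2)$ is of the form $f(x+y)$. So for $K=K_0$, the identity holds up to sign by Propositions \ref{prop:anti} and \ref{prop:series} and by \eqref{eq:bell}. The sign is $+$ by Lemma \ref{lem:Pi}(3).

Conjugation by $\tilde G$ acts on both $\Pi_0(u,s,h)$ and $\Pi_0(u,h^{\pm1},s)$ through $\chi$. It therefore suffices to treat $K=K_b$ with $b\geq1$. The stabiliser of $L_b$ in $\tilde G$ contains an element on which $\chi=-1$, which acts trivially on $\SO(N-2b)$ and by a reflection on $\SO(2b)$. Such a reflection fixes the non-degenerate unipotent representations, and it exchanges the degenerate representations $\rho_\beta^+$ and $\rho_\beta^-$, where $\beta$ is a partition of $b/2$. Hence both sides lie in the span of the
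\[
\rho\boxtimes(\rho_\beta^+-\rho_\beta^-).
\]
This span is zero if $b$ is odd.

The parahoric subgroup $K_0\cap K_b$ has reductive quotient of type $\SO(N-2b)\times\GL(b)$. Since $\FT$ commutes with Harish-Chandra restriction, the identity for $K_0$ implies that the two sides for $K_b$ have the same Harish-Chandra restriction to this quotient. It remains to see that this restriction is injective on the above span. As a character of the Weyl group of type $D_b$, the difference $\rho_\beta^+-\rho_\beta^-$ takes the value $\pm2^{\ell(\alpha)}\chi^\beta(\alpha)$ on the permutations of cycle type $2\alpha$ \cite[\S10.4]{GP}. Here $\chi^\beta$ is the irreducible character of $S_{b/2}$, and the sign does not depend on $\alpha$. The restrictions of these differences to $S_b$ are thus linearly independent.
\end{proof}

\subsection{The main theorems}

\begin{theorem}\label{thm:main}
Let $G=\Spin(N)$. For every unipotent $u\in G^\vee$, all commuting compact semisimple $s,h\in\Gamma_u$ and every maximal compact subgroup $K$ of $G$, we have
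\[
\FT\res_K\Pi(u,s,h)=\res_K\Pi(u,h^{-1},s).
\]
\end{theorem}
\begin{proof}
If the lifts commute, this is Corollary \ref{cor:commuting}. Suppose that they anticommute. Corollary \ref{cor:anti} gives the identity for $\Pi_0$, and by conjugation also for $\Pi_0^g$ when $\delta=0$. Since $[s,h]$ is central, we have $[h^{-1},s]=[s,h]$. The theorem now follows from Lemma \ref{lem:Pi}(2).
\end{proof}

\begin{theorem}\label{thm:acr}
In the same situation, suppose that $K$ is $\tilde G$-conjugate to $K_b$. Then
\[
\res_K\Pi(u,h,s)=\zeta\cdot\FT\res_K\Pi(u,s,h),
\]
where $\zeta=(-1)^b$ if $N\equiv2\bmod4$ and the lifts of $s$ and $h$ to $\SO(N,\C)$ anticommute, and $\zeta=1$ otherwise. In particular, \cite[Conjecture 1.2]{ACR1} holds for $\Spin(N)$.
\end{theorem}
\begin{proof}
Corollaries \ref{cor:commuting} and \ref{cor:anti} apply to $(h,s)$ as well as to $(h^{-1},s)$. So the only change in the previous proof is that $\omega([s,h])$ is replaced by its inverse, when $\delta=0$ and the lifts anticommute.

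If $n$ is even, the centre of $\Spin(2n,\C)$ has exponent $2$, and nothing changes. If $n$ is odd, the centre is cyclic of order $4$ with generator $[s,h]$, and $\omega$ is faithful. The coefficient of $\Pi_0^g$ then changes sign. By Corollary \ref{cor:anti}, only $\Pi_0$ contributes when $b$ is even, and only $\Pi_0^g$ contributes when $b$ is odd. This gives $\zeta=(-1)^b$.

Finally, $G$ is simply connected, so it has no other pure inner twists and its maximal compact subgroups are parahoric. The conjecture is therefore the case of elliptic pairs.
\end{proof}

\begin{remark}
When $N\equiv 2\bmod 4$ and the lifts anticommute, $\Pi(u,s,h)$ has non-zero restrictions to both $K_0$ and $K_n$, by Lemma \ref{lem:Pi}. So the root of unity in the conjecture really depends on $K$. Theorem \ref{thm:main} shows that it disappears if the exchange $(s,h)\mapsto(h,s)$ is replaced by $(s,h)\mapsto(h^{-1},s)$, which preserves the commutator.
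\end{remark}

\section{Examples}\label{sec:ex}

In both examples, the quotient of $K_0$ has a single family with more than one element. It consists of a special representation $\rho_0$, two further principal series representations $\rho_1,\rho_2$, and a cuspidal representation $\theta$. We have
\[
\FT(\rho_0-\rho_2)=\rho_1+\theta,\qquad\FT(\rho_1-\theta)=\rho_1-\theta .
\]

\begin{example}
Let $N=5$, so that $\rho_0=(1;1)$, $\rho_1=(11;\varnothing)$ and $\rho_2=(\varnothing;2)$. Let $u$ have Jordan type $(2,2)$. There are three anticommuting pairs, and \eqref{eq:twisted} and \eqref{eq:Pi0} give the following.
\[
\begin{array}{c|c|c|l}
(s^2,h^2)&\lambda^+&\mu&D\res_{K_0}\Pi(u,s,h)\\\hline
(1,1)&(2,0)&\varnothing&1-\rho_1+\theta\\
(1,-1)&(2,0)&\varnothing&1-\rho_1-\theta\\
(-1,1)&\varnothing&(2)&1-\rho_0+\rho_2
\end{array}
\]
The Fourier transform fixes the first row and exchanges the other two.
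\end{example}

\begin{example}
Let $N=8$, so that $\rho_0=(21;1)$, $\rho_1=(22;\varnothing)$ and $\rho_2=(2;11)$. Let $u$ have Jordan type $(3,3,1,1)$, and let $s$ and $h$ anticommute, with $s^2=1$ and $h^2=-1$.

For $(s,h)$ we have $\lambda^+=(3,1)$. Up to sign there are two choices of $\eps^+$. They have $\varrho=\sh_2(x)$ with $M^+=0$, and $\varrho=1$ with $M^+=2$. Hence
\[
D\res_{K_0}\Pi_0(u,s,h)=\Psi\big(\sh_2(x^2)+e^4\big)=1-(31;\varnothing)+\rho_1+\theta .
\]
For $(h,s)$ we have $\mu=(3,1)$ and $Y_\mu=\mathsf s_4-\mathsf s_{31}$. Hence
\[
D\res_{K_0}\Pi_0(u,h,s)=\tfrac12\Psi\big(Y_\mu(x+\bar y)\big)=1-(31;\varnothing)+\rho_0-\rho_2 .
\]
These two expressions are exchanged by $\FT$.
\end{example}

\end{document}
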